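\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\Var}{{\bf Var}}
\newcommand{\Cov}{{\bf Cov}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Cmax}{\overline{\mathcal C}}
\newcommand{\Cmin}{\underline{\mathcal C}}
\newcommand{\Vmax}{\overline{V}}
\newcommand{\Vmin}{\underline{V}}
\newcommand{\Tmax}{\overline{T}}
\newcommand{\Tmin}{\underline{T}}
\renewcommand{\phi}{\varphi}

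\begin{document}
\title{Gaussian bounds of optimal order for noise correlation\\ of many functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mossel bounded the expected product of $k$ low influence functions on correlated spaces by iterating Borell's inequality. His bounds are exact for $k=2$, but we show that they are far from the truth for large $k$. We replace them by bounds that are optimal for {\em every} correlated space in his theorem, up to a power that does not depend on $k$. Optimality holds for the upper bound when the means are at most $\mu_0<1$, and for the lower bound when they are at most $\mu_0<1/2$. In both cases threshold functions are extremal up to such a power. We show that they need not be exactly extremal.

As an application, suppose that the correlation across each cut is at most $r$, and let $a=\frac2\pi\arcsin r$. For a fixed common mean, Mossel's upper bound $k^{-(1-r^2)/r^2+o(1)}$ improves to $\exp(-\Theta(k^{1-a}\log k))$, and his doubly exponentially small lower bound improves to $\exp(-\Theta(k^{1+a}))$. The first order is optimal for all means and the second for all means below $1/2$.

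For pairwise independent spaces we remove all the other assumptions on the spaces and obtain the optimal error $O(\sqrt\tau)$, where $\tau$ is the largest influence.
\end{abstract}

\section{Introduction}

\subsection{Products of low influence functions}
Let $(\prod_{j=1}^k\Omega_i^{(j)},\P_i)$, $1\le i\le n$, be probability spaces. Sampling them independently produces $k$ correlated strings of length $n$. Given functions $f_j:\prod_i\Omega_i^{(j)}\to[0,1]$, one for each string, we ask how large and how small $\E[f_1\cdots f_k]$ can be when all the influences
\[
\Inf_i(f_j)=\E\big[\Var[f_j\mid \text{all coordinates except } i]\big]
\]
are at most $\tau$. Throughout, $\Phi$ is the standard normal distribution function, $\bar\Phi=1-\Phi$, and
\[
\mu_j=\E[f_j]\in(0,1),\qquad \ell_j=\log\frac1{\mu_j},\qquad \theta_j=\frac{1-\mu_j}{\mu_j},\qquad t_j=\Phi^{-1}(\mu_j).
\]

The basic result on this question is due to Mossel~\cite[Theorem 1.14]{M10}, and it extends the Majority is Stablest theorem~\cite{MOO}. It assumes that the spaces are finite, that their atoms have probability at least $\alpha$, and that each $\Omega_i^{(j)}$ has correlation at most $\rho<1$ with the other $k-1$ spaces. Its first part says that for small $\tau$,
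\begin{equation}\label{eq:mossel}
\underline\Gamma_{\underline\rho}(\mu_1,\ldots,\mu_k)-\eps\le \E\Big[\prod_j f_j\Big]\le\overline\Gamma_{\underline\rho}(\mu_1,\ldots,\mu_k)+\eps .
\end{equation}
Here $\underline\rho(j)$ bounds the correlation across the {\em cut} between the first $j$ spaces and the last $k-j$. The functions $\underline\Gamma,\overline\Gamma$ are obtained by composing Borell's two-set bounds~\cite{Borell} $k-1$ times. The second part says that if the spaces are pairwise independent, then the expected product is within $\eps$ of $\prod_j\mu_j$. In both parts
\begin{equation}\label{eq:tau}
\tau=\eps^{O\left(\frac{\log(1/\eps)\log(1/\alpha)}{(1-\rho)\eps}\right)}.
\end{equation}

We improve both parts. We first describe the two results that are easiest to compare with~\cite{M10}, and then give the definitions and the general statements.

\subsection{Bounded Correlation Across Cuts}
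Suppose that all the means equal $\mu$ and that $\underline\rho(j)=r$ for all $j$. The upper bound in~(\ref{eq:mossel}) is then $k^{-(1-r^2)/r^2+o(1)}$, see~\cite[Lemma 5.4]{M10}. The lower bound is doubly exponentially small in $k$, because $\underline\Gamma_r(\mu,\nu)=\nu^{1/(1-r^2)+o(1)}$ as $\nu\to0$. The correct orders are as follows.

\begin{theorem}\label{thm:equal}
Fix $r,\mu\in(0,1)$ and let $a=\frac2\pi\arcsin r$. Let $\overline B_k$ and $\underline B_k$ be the best numbers that can replace $\overline\Gamma_{\underline\rho}$ and $\underline\Gamma_{\underline\rho}$ in~(\ref{eq:mossel}), over all spaces allowed there, when $\underline\rho=(r,\ldots,r)$ and all the means equal $\mu$. Then, as $k\to\infty$,
\[
\overline B_k=\exp\big(-\Theta(k^{1-a}\log k)\big),\qquad \underline B_k\ge\exp\big(-O(k^{1+a})\big).
\]
If $\mu<1/2$, then $\underline B_k=\exp(-\Theta(k^{1+a}))$.
\end{theorem}

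For example, when $r=1/2$ the bound $k^{-3+o(1)}$ becomes $\exp(-\Theta(k^{2/3}\log k))$.

\begin{remark}
This is consistent with the polynomial probability of a Condorcet winner in~\cite{M10}. That application bounds only the correlation of a single space with the others, and the correlation across the middle cut tends to $1$. Theorems~\ref{thm:main} and~\ref{thm:tight} below cover both situations.
\end{remark}

\subsection{Pairwise Independence}
The second part of Mossel's theorem requires neither finiteness, nor $\alpha$, nor $\rho<1$.

\begin{theorem}\label{thm:indep}
Let $2\le m<k$. Let $(\prod_j\Omega_i^{(j)},\P_i)$ be arbitrary probability spaces in which the $k$ letters are $m$-wise independent. If $f_1,\ldots,f_k$ are measurable, take values in $[0,1]$ and have all influences at most $\tau$, then
\[
\Big|\E\Big[\prod_j f_j\Big]-\prod_j\E[f_j]\Big|\le\frac14\binom{k}{m+1}\tau^{(m-1)/2}.
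\]
The exponent of $\tau$ is optimal for all $m$ and $k$.
\end{theorem}

Thus for pairwise independent spaces one may take $\tau=\eps^2/k^6$ in place of~(\ref{eq:tau}).

\subsection{Correlated Spaces}
Let $\P$ be a probability measure on a finite set $\prod_{j=1}^k\Omega^{(j)}$. The {\em correlation} between two groups of letters is the supremum of $\Cov[g,g']$, where $g$ depends on the first group, $g'$ depends on the second, and both have variance at most $1$. We write $\rho(\P)$ for the largest correlation between one letter and the other $k-1$. We write $r(\P)$ for the largest correlation across a cut.

Let $H=H(\P)$ be the Euclidean space of mean zero functions in $L^2(\P)$. Let $E_j=E_j(\P)$ be the subspace of functions of the $j$th letter, and let $\Pi_j$ be the orthogonal projection onto $E_j$.

\begin{definition}\label{def:exp}
The set $\Cmax(\P)$ of {\em upper exponents} consists of all $c\in(0,1]^k$ such that
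\[
\Big|\sum_j g_j\Big|^2\le\sum_j\frac{|g_j|^2}{c_j}\qquad\text{for all } g_1\in E_1,\ldots,g_k\in E_k.
\]
The set $\Cmin(\P)$ of {\em lower exponents} consists of all $c\in[1,\infty)^k$ for which the reverse inequality always holds. We use the same terms for any subspaces $E_1,\ldots,E_k$ of a Euclidean space.
\end{definition}

Up to its boundary, $\Cmax(\P)$ is the maximal correlation ribbon of Beigi and Gohari~\cite{BG}. It always contains $(1/k,\ldots,1/k)$. Our bounds are expressed through two finite dimensional convex programs:
\[
U(\P,\mu)=\sup_{c\in\Cmax(\P)}\sum_j c_j\log\Big(1+\frac{\theta_j}{c_j}\Big),\qquad
L(\P,\mu)=\inf_{c\in\Cmin(\P)}\sum_j c_j\ell_j .
\]

\subsection{Gaussian Stability}
\begin{definition}
Let $\Vmax_\P(\mu)$ be the limit as $\tau\to0$ of the supremum of $\E[\prod_jf_j]$ under $\P^n$. The supremum is over all $n$ and all $[0,1]$-valued $f_j$ with means $\mu_j$ and influences at most $\tau$. Let
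\[
\Tmax_\P(\mu)=\sup\ \P[\langle v_j,G\rangle\le t_j\text{ for all }j],
\]
where the supremum is over $d\ge1$ and unit vectors $v_j\in E_j^d$, and $G$ is a standard Gaussian vector in $H^d$. Define $\Vmin_\P$ and $\Tmin_\P$ in the same way with infima.
\end{definition}

The numbers $\Vmax_\P$ and $\Vmin_\P$ are the best possible bounds for the space $\P$. The numbers $\Tmax_\P$ and $\Tmin_\P$ are what {\em threshold functions} achieve in the limit. These are the analogues of majority, which compare a sum of small one-letter scores to a threshold. By Lemma~\ref{lem:clt},
\[
\Vmin_\P\le\Tmin_\P\le\Tmax_\P\le\Vmax_\P.
\]

\subsection{Statements of main results}

\begin{theorem}\label{thm:main}
Let $(\prod_{j=1}^k\Omega_i^{(j)},\P_i)$, $1\le i\le n$, be finite spaces in which every nonzero probability is at least $\alpha$ and $\rho(\P_i)\le\rho<1$. Put $s=4/(1-\rho^2)$. For every $\eps>0$ there is a $\tau=\tau(\eps,\alpha,\rho,k)>0$ with the following property. If the functions $f_j:\prod_i\Omega_i^{(j)}\to[0,1]$ have all influences at most $\tau$, then for all $c\in\bigcap_i\Cmax(\P_i)$ and $c'\in\bigcap_i\Cmin(\P_i)$,
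\begin{equation}\label{eq:main}
\prod_j\mu_j^{c'_j}-\eps\ \le\ \E\Big[\prod_jf_j\Big]\ \le\ \prod_j\Big(1+\frac{\theta_j^s}{c_j}\Big)^{-c_j/(6s)}+\eps .
\end{equation}
\end{theorem}

The threshold $\tau$ is the one in~(\ref{eq:tau}), with a constant depending on $k$. The next theorem shows that~(\ref{eq:main}) has the right order in the exponent for each individual space.

\begin{theorem}\label{thm:tight}
Let $\P$ be a finite space with $\rho(\P)\le\rho<1$ and no constant letter.
\begin{itemize}
\item[(a)] For all means, $\Tmax_\P(\mu)\ge e^{-100\,U(\P,\mu)}$. If all $\mu_j\le\mu_0<1$, then
\[
e^{-100\,U(\P,\mu)}\le\Tmax_\P(\mu)\le\Vmax_\P(\mu)\le e^{-\kappa\,U(\P,\mu)},
\]
where $\kappa>0$ depends only on $\rho$ and $\mu_0$. For $\mu_0=1/2$ one may take $\kappa=(1-\rho^2)/24$.
\item[(b)] If all $\mu_j\le\mu_0<1/2$, then
\[
e^{-L(\P,\mu)}\le\Vmin_\P(\mu)\le\Tmin_\P(\mu)\le e^{-\kappa' L(\P,\mu)},\qquad
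\kappa'=\inf_{0<x\le\mu_0}\frac{\Phi^{-1}(x)^2}{2\log(1/x)}>0 .
\]
\end{itemize}
\end{theorem}

In particular $\Vmax_\P\le\Tmax_\P^{\,\kappa/100}$ and $\Vmin_\P\ge\Tmin_\P^{1/\kappa'}$. These powers depend neither on $k$ nor on the alphabets.

When only a bound on the cut correlations is given, the answer is explicit. We write $\|\ell\|_p=(\sum_j\ell_j^p)^{1/p}$ for every $p>0$.

\begin{theorem}\label{thm:cut}
Let $k\geq 2$ and $0<r<1$, and put
\[
a=\frac2\pi\arcsin r,\qquad K=\frac{1+r}{1-r}\,e^{2a},\qquad J(\mu)=\|\ell\|_{1/(1-a)}+k^{1-a}\log k .
\]
\begin{itemize}
\item[(a)] In the setting of Theorem~\ref{thm:main}, assume that $r(\P_i)\le r$ for all $i$. Then
\[
\exp\big(-K\|\ell\|_{1/(1+a)}\big)-\eps\le\E\Big[\prod_jf_j\Big]\le\exp\big(-K^{-1}\|\ell\|_{1/(1-a)}\big)+\eps .
\]
If all $\mu_j\le\mu_0<1$, then also $\E[\prod_jf_j]\le e^{-\kappa''J(\mu)}+\eps$, where $\kappa''>0$ depends only on $r$ and $\mu_0$.
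\item[(b)] For all means there is a finite space with $\rho(\P)<1$, $r(\P)\le r$ and $\Tmax_\P(\mu)\ge\frac15e^{-16J(\mu)}$. If all $\mu_j\le\mu_0<1/2$, there is also such a space with $\Tmin_\P(\mu)\le\exp(-\kappa'\|\ell\|_{1/(1+a)})$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:equal} is the case of equal means.

One might hope that threshold functions are always exactly extremal, as they are for $k=2$, or at least that they are extremal up to a constant power for all means. Both statements are false.

\begin{proposition}\label{prop:counter}
\begin{itemize}
\item[(a)] There are a space with $k=3$ and $\rho(\P)<1$, and a common mean $\mu<1/2$, such that $\Vmax_\P(\mu)>\Tmax_\P(\mu)$.
\item[(b)] For every common mean $\mu\in[1/2,1)$ and infinitely many $k$, there is a space with $\rho(\P)^2\le3/4$ such that $\Vmin_\P(\mu)\le\exp(-\Omega(k^{3/2}))$, while $\Tmin_\P(\mu)\ge(16k)^{-k/2}$.
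\end{itemize}
\end{proposition}

Several questions remain open. We do not determine the best constants in the exponents, or the order of the lower bound for means at least $1/2$. When the means tend to $1$, our two estimates for $\Vmax_\P$ still hold, but one involves $\theta_j^s$ and the other $\theta_j$. We improve~(\ref{eq:tau}) only in the setting of Theorem~\ref{thm:indep}.

\subsection{Road Map}
\begin{itemize}
\item In Section~\ref{sec:corr} we derive upper and lower exponents from a bound on the cut correlations. We approximate a Gram matrix by a triangular matrix and estimate its logarithm.
\item Section~\ref{sec:back} recalls the reduction to Gaussian space and the Gaussian inequalities that we use.
\item In Section~\ref{sec:gauss} we prove the Gaussian form of the upper bound in~(\ref{eq:main}). A chain rule shows that, conditioned on all $k$ events, most of them must be very likely given the earlier variables. A transportation inequality then gives the cost of making them so likely.
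\item Section~\ref{sec:bounds} proves Theorems~\ref{thm:main}, \ref{thm:cut}(a) and~\ref{thm:indep}.
\item Section~\ref{sec:tight} treats tightness. The nearly extremal threshold functions come from the Lagrange multipliers of $U$ and $L$. The nearly extremal spaces come from fractional Brownian motion.
\end{itemize}

\subsection{Related Work}
Isaksson and Mossel~\cite{IM} and Neeman~\cite{Neeman} showed that parallel half-spaces maximize the probability that $k$ Gaussian vectors lie in sets of given measures. The most general of these results requires a covariance $M\otimes I$, where $M$ has nonnegative entries. Theorem~\ref{thm:tight} allows a general block covariance, and Proposition~\ref{prop:counter}(a) shows that some loss is then necessary.

Chen, Dafnis and Paouris~\cite{CDP} proved H\"older and reverse H\"older inequalities for general Gaussian vectors; the first is a form of the Brascamp--Lieb inequality. Together with the reduction in~\cite{M10}, these immediately give the lower bound in~(\ref{eq:main}) and the upper bound $\prod_j\mu_j^{c_j}+\eps$. What is new in~(\ref{eq:main}) is the gain of order $\log(1/c_j)$ in the exponent of the upper bound. Without it the bound is not tight: it does not tend to zero for balanced functions of equicorrelated Gaussians, and it misses the factor $\log k$ in Theorem~\ref{thm:equal}.

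For half-lines this logarithm is familiar from entropic repulsion and persistence of Gaussian fields~\cite{BDZ,DM,FFM}. We borrow from that literature the idea of balancing the cost of a global shift against the cost of local fluctuations. Here the sets are arbitrary and the dimensions are unbounded.

Section~\ref{sec:corr} is a weighted estimate for bases of a Hilbert space, in the tradition of~\cite{MS,GG}. It uses Arveson's distance formula~\cite{Arveson} in the way that analytic approximation is used by Helson and Szeg\H{o}~\cite{HS}. For uniform weights, the growth $\frac2\pi\log k$ in Lemma~\ref{lem:trace} is classical, see~\cite{Mathias}.

Samorodnitsky and Trevisan~\cite{ST} proved polynomial influence bounds for Gowers inner products, and Austrin and Mossel~\cite{AM} treated low degree functions on general pairwise independent spaces. The proof of Theorem~\ref{thm:indep} exposes one coordinate at a time, as in~\cite{ST,DMN}.

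Other refinements of~\cite{M10,MOO} relax the influence condition~\cite{HHM,M20} or improve the error term on the cube~\cite{EMR}. They do not evaluate the Gaussian main term for many functions.

\section{Correlated Spaces and Exponents}\label{sec:corr}

\subsection{Basic properties}
The map $(g_j)\mapsto\sum_j\sqrt{c_j}\,g_j$ is a contraction if and only if its adjoint is. So $c\in(0,1]^k$ is an upper exponent if and only if
\begin{equation}\label{eq:bessel}
\sum_jc_j\Pi_j\preceq I .
\end{equation}
Let $\Sigma$ be the Gram operator on $\bigoplus_jE_j$, given by $\langle g,\Sigma g\rangle=|\sum_jg_j|^2$. If $\rho(\P)\le\rho$, the distance from $g_j$ to $\sum_{l\ne j}E_l$ is at least $\sqrt{1-\rho^2}\,|g_j|$. Hence
\begin{equation}\label{eq:nondeg}
\Sigma\succeq\frac{1-\rho^2}{k}\,I .
\end{equation}
When $\rho<1$, it follows that $c$ is a lower exponent if and only if $\bigoplus_jc_jI_{E_j}\succeq\Sigma^{-1}$.

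\subsection{Exponents from cuts}
\begin{proposition}\label{prop:cut}
Suppose that $r(\P)\le r<1$, and let $a$ and $K$ be as in Theorem~\ref{thm:cut}. If $w_1,\ldots,w_k>0$ and $\sum_jw_j\le1$, then $(w_j^a/K)_j\in\Cmax(\P)$ and $(Kw_j^{-a})_j\in\Cmin(\P)$.
\end{proposition}

The proof uses the following estimate for the trace norm $\|\cdot\|_{\tr}$.

\begin{lemma}\label{lem:trace}
Let $p$ be a probability vector and let $S_{jl}=\sgn(l-j)\sqrt{p_jp_l}$. Then
\[
\|S\|_{\tr}\le\frac2\pi\Big(2+\sum_jp_j\log\frac1{p_j}\Big).
\]
\end{lemma}

\begin{proof}
The nonzero eigenvalues of $S$ come in pairs $\pm i\lambda$ with $\lambda>0$, and $\int_0^\infty\log(1+\lambda^2t^2)t^{-2}dt=\pi\lambda$. This gives Coulson's integral formula
\[
\|S\|_{\tr}=\frac2\pi\int_0^\infty\log\det(I+tS)\,\frac{dt}{t^2}.
\]
The principal minors of $(\sgn(l-j))$ are $1$ in even order and $0$ in odd order. So $\det(I+tS)=\sum_{m\text{ even}}t^me_m(p)$, where $e_m(p)\le1/m!$ is the $m$th elementary symmetric polynomial.

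In particular the determinant is at most $\cosh t\le e^{t^2/2}$, so the integral over $[0,1]$ is at most $1/2$. The determinant is also at most $\prod_j(1+tp_j)$, and
\[
\int_1^\infty\log(1+tp_j)\frac{dt}{t^2}=p_j\log\frac1{p_j}+(1+p_j)\log(1+p_j)\le p_j\log\frac1{p_j}+2p_j\log2 .
\]
The lemma follows since $\frac12+2\log2<2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cut}]
Take $g_j\in E_j$, discard those that vanish, and let $R$ be the Gram matrix of the vectors $g_j/|g_j|$. Since $r<1$ these vectors are linearly independent. We must show that
\begin{equation}\label{eq:gram}
K^{-1}\diag(w_j^a)\preceq R\preceq K\,\diag(w_j^{-a}).
\end{equation}
We work over $\mathbb C$ and write $\re B=(B+B^*)/2$ and $\im B=(B-B^*)/(2i)$.

\medskip\noindent{\em A triangular approximation.}
Factor $R=V^*V=W^*W$, with $V$ upper triangular and $W$ lower triangular. Put $O=(W^*)^{-1}RV^{-1}$. If $x$ is supported on indices $\le j$, then so is $V^{-1}x$. If $y$ is supported on indices $>j$, then so is $W^{-1}y$. For such vectors the cut condition gives $|y^*Ox|\le r|x||y|$.

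Arveson's distance formula~\cite{Arveson} states that the operator norm distance from a matrix to the upper triangular matrices is the largest norm of these lower left corners. So $\|O-B\|\le r$ for some upper triangular $B$. The matrix $T=W^*BV$ is upper triangular, and $|y^*(R-T)x|\le r|R^{1/2}x||R^{1/2}y|$ for all $x,y$. Equivalently, $A=R^{-1/2}TR^{-1/2}$ satisfies $\|I-A\|\le r$.

It follows that $|T_{jj}-1|\le r$, and that $|\arg x^*Tx|\le\beta:=\arcsin r$ for all $x\ne0$. Moreover,
\begin{equation}\label{eq:compare}
\re T\succeq(1-r)R,\qquad\re(T^{-1})\succeq(1+r)^{-1}R^{-1}.
\end{equation}
The first inequality is clear. For the second, let $y=Ax$. From $|x-y|\le r|x|$ and $|y|\le(1+r)|x|$ we get $2\,\re x^*y\ge(1-r^2)|x|^2+|y|^2\ge2|y|^2/(1+r)$.

\medskip\noindent{\em The logarithm.}
Let $\Delta$ be a positive diagonal matrix, let $T'=\Delta T\Delta$, and let $\Lambda$ be the principal logarithm of $T'$. We claim that $\|\im\Lambda\|\le\beta$. The matrix $F=e^{i\beta}T'$ has $\im F\succeq0$ and has no eigenvalue in $(-\infty,0]$. From $\log F=\int_0^\infty((1+t)^{-1}I-(F+tI)^{-1})\,dt$ we obtain
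\[
\beta I+\im\Lambda=\im\log F=\int_0^\infty(F+tI)^{-1}(\im F)(F^*+tI)^{-1}dt\succeq0 .
\]
The same argument for $e^{-i\beta}T'$ gives $\im\Lambda\preceq\beta I$, which proves the claim.

Since $\Lambda$ is upper triangular,
\[
\re\Lambda=\diag(\log|T'_{jj}|)+N,\qquad N_{jl}=i\,\sgn(l-j)(\im\Lambda)_{jl}.
\]
Let $x$ be a unit vector and put $p_j=|x_j|^2$. The matrix $(\sgn(l-j)\bar x_jx_l)$ is unitarily equivalent to the matrix $S$ of Lemma~\ref{lem:trace}. Therefore
\[
|x^*Nx|\le\beta\|S\|_{\tr}\le a\Big(2+\sum_jp_j\log\frac1{p_j}\Big)\le a\Big(2+\sum_jp_j\log\frac1{w_j}\Big).
\]
In other words, $\pm N\preceq2aI-a\,\diag(\log w_j)$.

\medskip\noindent{\em Conclusion.}
Recall that $\re B\preceq\lambda I$ implies $\|e^B\|\le e^\lambda$, as one sees by differentiating $|e^{tB}x|^2$.

Take $\Delta^2=\diag(w_j^a)$. Then $\re\Lambda\preceq(2a+\log(1+r))I$, so $\|T'\|\le(1+r)e^{2a}$. By~(\ref{eq:compare}), $\Delta R\Delta\preceq KI$.

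Now take $\Delta^2=\diag(w_j^{-a})$. Then $-\re\Lambda\preceq(2a-\log(1-r))I$, so $\|T'^{-1}\|\le e^{2a}/(1-r)$. By~(\ref{eq:compare}), $(\Delta R\Delta)^{-1}\preceq KI$. This proves~(\ref{eq:gram}).
\end{proof}

\section{Background: Invariance and Gaussian Inequalities}\label{sec:back}

\subsection{Reduction to Gaussian space}
\begin{theorem}[\cite{M10}]\label{thm:reduction}
Consider spaces as in Theorem~\ref{thm:main}. Let $H=\bigoplus_iH(\P_i)$ and $E_j=\bigoplus_iE_j(\P_i)$, and let $G$ be a standard Gaussian vector in $H$. For every $\eps>0$ there is a $\tau=\tau(\eps,\alpha,\rho,k)>0$ as follows. If the $[0,1]$-valued functions $f_j$ have influences at most $\tau$, then there are measurable $\phi_j:E_j\to[0,1]$ with $\E[\phi_j(\Pi_jG)]=\mu_j$ and
\[
\Big|\E\Big[\prod_jf_j\Big]-\E\Big[\prod_j\phi_j(\Pi_jG)\Big]\Big|\le\eps .
\]
\end{theorem}

This is the combination of Lemma 6.2 and Corollary 4.3 of~\cite{M10} that appears in the proof of Theorem 6.6 there, before pairwise independence is used; see also~\cite{HHM,M20}. One smooths $f_j$, evaluates the resulting multilinear polynomial on Gaussians with the same covariances, and truncates to $[0,1]$. The small error in the mean is removed by taking a convex combination with the constant $0$ or $1$. This moves $\phi_j$ in $L^1$ by exactly that error.

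\subsection{Gaussian inequalities}
Let $G$ be a standard Gaussian vector in a finite dimensional Euclidean space, and let $\gamma$ be its law. Let $E_1,\ldots,E_k$ be subspaces, and let $\phi_j:E_j\to[0,1]$ have Gaussian mean $\mu_j$. We use the following known facts.
\begin{itemize}
\item[(G1)] If $c$ is an upper exponent and $c'$ is a lower exponent, then
\[
\prod_j\mu_j^{c_j'}\le\E\Big[\prod_j\phi_j(\Pi_jG)\Big]\le\prod_j\mu_j^{c_j}.
\]
Indeed, \cite[Theorem 1]{CDP} bounds the middle term above by $\prod_j\E[\phi_j^{1/c_j}]^{c_j}$ and below by $\prod_j\E[\phi_j^{1/c'_j}]^{c'_j}$, and $\phi_j^{1/c_j}\le\phi_j\le\phi_j^{1/c_j'}$.
\item[(G2)] (Talagrand~\cite{Tal}) If $\nu$ has relative entropy at most $D$ with respect to $\gamma$, then there is a random vector $u$, coupled with $G$, such that $G+u$ has law $\nu$ and $\E|u|^2\le2D$.
\item[(G3)] If $F$ is $\lambda$-Lipschitz and $x\ge0$, then $\P[F(G)\ge\E F(G)+x]\le e^{-x^2/(2\lambda^2)}$.
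\item[(G4)] If $\phi$ takes values in $[0,1]$ and has mean in $(0,1)$, then $y\mapsto\Phi^{-1}(\E[\phi(y+G)])$ is $1$-Lipschitz. This is the Neyman--Pearson lemma for two translates of $\gamma$.
\item[(G5)] (\v{S}id\'ak~\cite{Sidak}) A centered Gaussian vector $Z$ satisfies $\P[|Z_j|\le y_j\text{ for all }j]\ge\prod_j\P[|Z_j|\le y_j]$.
\item[(G6)] $\gamma(A)\ge\gamma(A+z)^2e^{-|z|^2}$ for every Borel set $A$ and every vector $z$. This follows from Cauchy--Schwarz applied to the density of the shifted measure.
\end{itemize}
For $x,y\ge0$ we also have
\begin{equation}\label{eq:tails}
\tfrac13e^{-x^2}\le\bar\Phi(x)\le\tfrac12e^{-x^2/2},\qquad\bar\Phi(x+y)\le\bar\Phi(x)e^{-y^2/2}.
\end{equation}
These follow by using $x^2+y^2\le(x+y)^2\le2x^2+2y^2$ under the integral. In particular $t_j\ge-\sqrt{2\ell_j}$.

\section{Many Functions in Gaussian Space}\label{sec:gauss}
We keep the notation of the last subsection. Let $Q_j$ be the orthogonal projection onto $E_1+\cdots+E_j$, with $Q_0=0$. The following theorem only requires a bound on the correlation of each space with the earlier ones.

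\begin{theorem}\label{thm:gauss}
Suppose that $\|\Pi_jQ_{j-1}\|\le\rho<1$ for all $j$, and let $s=4/(1-\rho^2)$. Write $\E[\prod_j\phi_j(\Pi_jG)]=e^{-D}$. Then every upper exponent $c$ satisfies
\[
\sum_jc_j\log\Big(1+\frac{\theta_j^s}{c_j}\Big)\le6sD .
\]
\end{theorem}

Put $\sigma=\sqrt{1-\rho^2}$. We first describe the conditional mean $\psi_j=\E[\phi_j(\Pi_jG)\mid Q_{j-1}G]$.

\begin{lemma}\label{lem:cond}
We have $\psi_j=\Phi(\Psi_j(\Pi_jQ_{j-1}G))$ for a $(1/\sigma)$-Lipschitz function $\Psi_j:E_j\to\R$. Moreover,
\[
\E[\Psi_j(\Pi_jQ_{j-1}G)]\le b_j/\sigma,\qquad\text{where } b_j=\sqrt{2\log(1/(1-\mu_j))}.
\]
\end{lemma}

\begin{proof}
Given $Q_{j-1}G$, the vector $\Pi_jG$ is Gaussian with mean $\Pi_jQ_{j-1}G$. Its covariance on $E_j$ is $\Pi_j(I-Q_{j-1})\Pi_j\succeq\sigma^2I$. The first claim follows from (G4) after a linear change of variables.

Let $m$ be the expectation in the second claim, and assume that $m>0$. Let $W$ be an independent standard normal variable. As a function of $(W,G)$, the variable $F=W-\Psi_j(\Pi_jQ_{j-1}G)$ has Lipschitz constant at most $\sqrt{1+\rho^2/\sigma^2}=1/\sigma$. Its mean is $-m$, and $\P[F\le0]=\E[\psi_j]=\mu_j$. So (G3) gives $1-\mu_j\le e^{-\sigma^2m^2/2}$, as required.
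\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Write $\phi_j$ for $\phi_j(\Pi_jG)$. Conditioning successively on $Q_{k-1}G,\ldots,Q_0G$ gives $\E[\prod_j(\phi_j/\psi_j)]=1$. In particular $D<\infty$.

Let $\nu$ be the probability measure with density $e^D\prod_j\phi_j$ with respect to $\gamma$. The identity above reads $\E_\nu[\prod_j\psi_j^{-1}]=e^D$. By Jensen's inequality,
\begin{equation}\label{eq:chain}
\sum_j\E_\nu[-\log\psi_j]\le D .
\end{equation}

The density of $\nu$ is at most $e^D$, so its relative entropy is at most $D$. Take $u$ as in (G2) and let $h_j=\E|\Pi_jQ_{j-1}u|$. By Lemma~\ref{lem:cond},
\[
\E[\Psi_j(\Pi_jQ_{j-1}(G+u))]\le(b_j+h_j)/\sigma .
\]
The function $-\log\Phi$ is convex, decreasing and at least $\bar\Phi$. Jensen's inequality and~(\ref{eq:tails}) now give
\[
\E_\nu[-\log\psi_j]\ge\bar\Phi\Big(\frac{b_j+h_j}\sigma\Big)\ge\frac13e^{-s(b_j^2+h_j^2)/2}=\frac13(1-\mu_j)^se^{-sh_j^2/2}.
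\]
Set $x_j=sh_j^2/2+s\ell_j$. The right hand side equals $\frac13\theta_j^se^{-x_j}$, so~(\ref{eq:chain}) yields
\begin{equation}\label{eq:local}
\sum_j\theta_j^se^{-x_j}\le3D .
\end{equation}

Next we show that the $x_j$ cannot all be large. Since $\Pi_jQ_j=\Pi_j$,
\[
\Pi_jQ_{j-1}u=\Pi_ju-\Pi_j(Q_j-Q_{j-1})u .
\]
The projections $Q_j-Q_{j-1}$ are mutually orthogonal. Using~(\ref{eq:bessel}) and $c_j\le1$, we get
\[
\sum_jc_jh_j^2\le2\,\E\sum_jc_j|\Pi_ju|^2+2\,\E\sum_j|(Q_j-Q_{j-1})u|^2\le4\,\E|u|^2\le8D .
\]
Also $\sum_jc_j\ell_j\le D$ by (G1). Hence
\begin{equation}\label{eq:global}
\sum_jc_jx_j\le5sD .
\end{equation}

Finally, for $x,y\ge0$ we have $\log(1+y)\le x+\log(1+ye^{-x})\le x+ye^{-x}$. Apply this with $x=x_j$ and $y=\theta_j^s/c_j$. By~(\ref{eq:local}) and~(\ref{eq:global}), the sum in the theorem is at most $(5s+3)D\le6sD$.
\end{proof}

\section{Bounds on Noise Correlation}\label{sec:bounds}

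\subsection{General spaces and cuts}
We apply Theorem~\ref{thm:reduction} and write $\E[\prod_j\phi_j(\Pi_jG)]=e^{-D}$. All the projections involved are direct sums over the coordinates $i$. So an exponent common to all the $\P_i$ is an exponent for $E_1,\ldots,E_k$. For the same reason, $\|\Pi_jQ_{j-1}\|$ is at most $\max_i\rho(\P_i)$ and also at most $\max_ir(\P_i)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from Theorem~\ref{thm:gauss} and the lower bound from (G1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}(a)]
By Proposition~\ref{prop:cut} and (G1), every positive probability vector $w$ satisfies
\[
K^{-1}\sum_jw_j^a\ell_j\le D\le K\sum_jw_j^{-a}\ell_j .
\]
Take $w_j$ proportional to $\ell_j^{1/(1-a)}$ on the left, and to $\ell_j^{1/(1+a)}$ on the right. This gives $K^{-1}\|\ell\|_{1/(1-a)}\le D\le K\|\ell\|_{1/(1+a)}$.

Suppose now that all $\mu_j\le\mu_0$, and let $\theta_0=\min(1,(1-\mu_0)/\mu_0)$. Apply Theorem~\ref{thm:gauss} with $r$ in place of $\rho$ and with $c_j=k^{-a}/K$. By concavity of the logarithm,
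\[
6sD\ge K^{-1}k^{1-a}\log(1+\theta_0^sk^a)\ge K^{-1}\theta_0^s\,a\,k^{1-a}\log k,\qquad s=\frac4{1-r^2}.
\]
Averaging the two lower bounds on $D$ gives $D\ge\kappa''J(\mu)$.
\end{proof}

\subsection{Limited independence}
\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Let $\mathcal F_i$ be generated by the first $i$ coordinates of all $k$ strings. Put $M_i^j=\E[f_j\mid\mathcal F_i]$ and $d_i^j=M_i^j-M_{i-1}^j$. Since the coordinates are independent, $M_i^j$ and $d_i^j$ depend only on the $j$th string. Also $d_i^j=\E[f_j-\E_if_j\mid\mathcal F_i]$, where $\E_i$ averages over coordinate $i$. Therefore
\begin{equation}\label{eq:incr}
\|d_i^j\|_2^2\le\Inf_i(f_j)\le\tau,\qquad\sum_i\|d_i^j\|_2^2=\Var[f_j]\le\tfrac14 .
\end{equation}

Write $d_i^S=\prod_{j\in S}d_i^j$. Expand $\prod_j(M_{i-1}^j+d_i^j)$, and group the terms with more than $m$ increments according to their first $m+1$ increments. This gives
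\[
\prod_jM_i^j-\prod_jM_{i-1}^j=\sum_{1\le|S|\le m}d_i^S\prod_{l\notin S}M_{i-1}^l+\sum_{|S|=m+1}d_i^S\prod_{\substack{l\notin S\\ l<\max S}}M_{i-1}^l\prod_{l>\max S}M_i^l .
\]
Given $\mathcal F_{i-1}$, any $m$ of the increments are independent and have mean zero. So the first sum has mean zero.

In the second sum, the factor multiplying $d_i^S$ lies in $[0,1]$. Any $m$ of the strings are independent, so any $m$ of the $d_i^j$ are also independent without conditioning. Fixing $l\in S$, Cauchy--Schwarz gives
\[
\E|d_i^S|\le\|d_i^l\|_2\,\|d_i^{S\setminus\{l\}}\|_2=\prod_{j\in S}\|d_i^j\|_2 .
\]
Bound $m-1$ of these factors by $\sqrt\tau$. By~(\ref{eq:incr}) and Cauchy--Schwarz, the product of the other two sums over $i$ to at most $1/4$. Summing over $i$ and $S$ proves the inequality.

For optimality we may assume that $k=m+1$, since independent strings with $f_j=1$ can be added. Let $\P$ be uniform on the vectors in $\{-1,1\}^k$ with product $1$. Let every $f_j$ be
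\[
f(x)=\tfrac12+\tfrac12\sin\Big(n^{-1/2}\sum_ix_i\Big).
\]
Its influences are at most $1/(4n)$, and $\E[\prod_jf_j]-2^{-k}=\sum_{S\ne\emptyset}\hat f(S)^k$. For nonempty $S$, the coefficient $\hat f(S)$ vanishes if $|S|$ is even, and is $\pm\frac12\sin^{|S|}(n^{-1/2})\cos^{n-|S|}(n^{-1/2})$ otherwise. Level $1$ contributes $(1+o(1))(2\sqrt e)^{-k}n^{-(m-1)/2}$. Each level $q\ge3$ contributes at most $n^{-q(m-1)/2}/q!$ in absolute value. So the difference has order $\tau^{(m-1)/2}$ with $\tau=1/(4n)$.
\end{proof}

\begin{remark}
The proof also handles the relaxed condition of~\cite[Proposition 1.15]{M10}, that in each coordinate at most $m$ functions have influence above $\tau$. In that case $\prod_{j\in S}\|d_i^j\|_2\le\frac12\sqrt\tau\sum_{j\in S}\|d_i^j\|_2^2$ whenever $|S|=m+1$. The error is therefore at most $\frac{m+1}8\binom k{m+1}\sqrt\tau$.
\end{remark}

\section{Threshold Functions and Tightness}\label{sec:tight}

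\subsection{From Gaussian sets to finite spaces}
We begin with two standard constructions. On $H^d$, the projections $\Pi_j$ act coordinatewise.

\begin{lemma}\label{lem:clt}
Let $G$ be a standard Gaussian vector in $H(\P)^d$. Let $A_j\subset E_j^d$ be Borel sets with null boundaries and Gaussian measures $\mu_j$. Then
\[
\Vmin_\P(\mu)\le\P[\Pi_jG\in A_j\text{ for all }j]\le\Vmax_\P(\mu).
\]
\end{lemma}

\begin{proof}
For $\omega$ in the support of $\P$, define $e(\omega)\in H$ by $\langle e(\omega),g\rangle=g(\omega)$. This vector has mean zero and identity covariance, and $\Pi_je(\omega)$ depends only on the $j$th letter.

Split $n=Nd$ coordinates into $d$ equal groups. Let $S\in H^d$ list the sums of $N^{-1/2}e(\omega_i)$ over the groups, and let $f_j$ be the indicator of $\Pi_jS\in A_j$. By the central limit theorem, the means and the expected product converge to their Gaussian values. Changing one coordinate moves $S$ by $O(N^{-1/2})$, so the influences tend to zero uniformly. Convex combinations with constants make the means exact without increasing the influences.
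\end{proof}

\medskip\noindent{\em Discretization.}
Let $X=(X_1,\ldots,X_k)$ be a nondegenerate centered Gaussian vector divided into $k$ blocks. Apply to each entry an odd function with finitely many values, to obtain vectors $X^N\to X$ in $L^2$. Let $\P^{(N)}$ be the law of $X^N$. The correlation between two groups of letters under $\P^{(N)}$ is at most that for $X$. For Gaussian vectors this correlation is attained by linear functions~\cite{KR}. In particular $\rho(\P^{(N)})<1$.

The entries of $X_j^N$ belong to $E_j(\P^{(N)})$. Taking their inner products with $G$ gives a Gaussian vector whose $j$th block is a linear function of $\Pi_jG$. Its covariance tends to that of $X$, so it converges to $X$ in total variation. Thus Lemma~\ref{lem:clt} transfers examples from $X$ to finite spaces with arbitrarily small error. When the blocks are scalar, half-lines become threshold functions, and normalizing the $X_j^N$ keeps the means exact.

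\subsection{Tightness for every space}
\begin{proof}[Proof of Theorem~\ref{thm:tight}(a)]
Let $\theta_0=\min(1,(1-\mu_0)/\mu_0)$. If $\mu_j\le\mu_0$, concavity gives $\log(1+\theta_j^s/c_j)\ge\theta_0^{s-1}\log(1+\theta_j/c_j)$. So Theorem~\ref{thm:main} gives the upper bound with $\kappa=\theta_0^{s-1}/(6s)$.

We now prove the lower bound, for arbitrary means. Write $U=U(\P,\mu)$. Its objective is concave and extends continuously to the compact set $\{c\ge0:\sum_jc_j\Pi_j\preceq I\}$. On this set $c_j\le1$, because $E_j\ne0$. The $j$th partial derivative is infinite at $c_j=0$, so a maximizer $c$ has all $c_j>0$. At the maximizer this derivative is
\[
x_j=\log\Big(1+\frac{\theta_j}{c_j}\Big)-\frac{\theta_j}{c_j+\theta_j}>0 .
\]
We have $U=\sum_jc_jx_j+\sum_jc_j\theta_j/(c_j+\theta_j)$ and $e^{-x_j}\le e\,c_j/(c_j+\theta_j)$. Hence
\begin{equation}\label{eq:kkt}
\sum_jc_jx_j\le U,\qquad\sum_j\theta_je^{-x_j}\le eU .
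\end{equation}

The constraint is strictly feasible. So there is a Lagrange multiplier $M\succeq0$ on $H$ with $\tr(M\Pi_j)=x_j$ and $\tr M=\sum_jc_jx_j$. Write $M=\sum_{m=1}^dz_mz_m^*$ and $z=(z_1,\ldots,z_d)\in H^d$. Then $|\Pi_jz|^2=x_j$ and $|z|^2\le U$. Put
\[
v_j=\Pi_jz/\sqrt{x_j},\qquad A=\{g\in H^d:\langle v_j,g\rangle\le t_j\text{ for all }j\}.
\]
The set $A+8z$ has the same form, with thresholds $y_j=t_j+8\sqrt{x_j}$. We claim that
\begin{equation}\label{eq:fail}
\bar\Phi(y_j)\le\min\big(\tfrac14,\ \tfrac32\theta_je^{-x_j}\big).
\end{equation}

If $\mu_j\ge3/4$, then~(\ref{eq:tails}) gives $\bar\Phi(y_j)\le(1-\mu_j)e^{-32x_j}$, which suffices. Suppose that $\mu_j<3/4$. The derivative decreases in $c_j$ and $c_j\le1$, so $x_j\ge\ell_j-(1-\mu_j)\ge\ell_j/8$. The last step holds because $(1-x)/\log(1/x)$ is increasing and is below $7/8$ at $x=3/4$. Thus $t_j\ge-\sqrt{2\ell_j}\ge-4\sqrt{x_j}$, and
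\[
y_j\ge4\sqrt{x_j}\ge\sqrt{2\log(4/3)}>\Phi^{-1}(3/4).
\]
Now~(\ref{eq:fail}) follows from $\bar\Phi(y_j)\le\frac12e^{-8x_j}$ and $\theta_j>1/3$.

By (G5), (\ref{eq:fail}) and~(\ref{eq:kkt}),
\[
\gamma(A+8z)\ge\prod_j\big(1-2\bar\Phi(y_j)\big)\ge\exp\Big(-4\sum_j\bar\Phi(y_j)\Big)\ge e^{-6eU}.
\]
Finally (G6) gives $\gamma(A)\ge e^{-(12e+64)U}\ge e^{-100U}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}(b)]
Write $L=L(\P,\mu)$. Theorem~\ref{thm:main} gives $\Vmin_\P(\mu)\ge e^{-L}$.

The number $L$ is the minimum of $\sum_jc_j\ell_j$ subject to $C:=\bigoplus_jc_jI_{E_j}\succeq\Sigma^{-1}$. This program is strictly feasible and its minimum is attained. So at a minimizer there is a multiplier $M\succeq0$ on $\bigoplus_jE_j$ whose $j$th diagonal block has trace $\ell_j$, and which satisfies $(C-\Sigma^{-1})M=0$.

Write $M=\sum_{m=1}^dz^m(z^m)^*$, so that $\Sigma Cz^m=z^m$. Let $z_j=(z_j^1,\ldots,z_j^d)\in E_j^d$. Then $|z_j|^2=\ell_j$, and in $H^d$,
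\[
\Big|\sum_jc_jz_j\Big|^2=\sum_m\langle Cz^m,\Sigma Cz^m\rangle=\sum_m\langle Cz^m,z^m\rangle=L .
\]
Take $v_j=z_j/\sqrt{\ell_j}$, and note that $t_j\le-\sqrt{2\kappa'\ell_j}$. If $\langle v_j,G\rangle\le t_j$ for all $j$, then $\langle\sum_jc_jz_j,G\rangle\le-\sqrt{2\kappa'}\,L$. This event has probability at most $e^{-\kappa'L}$.
\end{proof}

\begin{remark}
Both occurrences of $s$ in~(\ref{eq:main}) have the right order as $\rho\to1$. Discretize $X_j=\rho\xi+\sigma W_j$, where $\xi,W_1,\ldots,W_k$ are independent standard normals and $\sigma^2=1-\rho^2$. Take $c_j=1/k$.

With probability at least $1/4$, all the $X_j$ are at most $\sigma\sqrt{2\log k}$. These events have $\theta_j=k^{-\sigma^2+o(1)}$, so the power of $\theta_j$ cannot be less than $1/\sigma^2$. With probability at least $k^{-\sigma^2/\rho^2-o(1)}$, all the $X_j$ are negative. So the factor $1/(6s)$ cannot be replaced by anything larger than $\sigma^2/\rho^2$.
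\end{remark}

\subsection{Tightness for cuts}
Let $B$ be a standard fractional Brownian motion with Hurst index $h=(1\pm a)/2$. Divide $[0,1]$ into consecutive intervals $I_1,\ldots,I_k$ of lengths $w_1,\ldots,w_k$. Let $Z_j$ be the increment of $B$ over $I_j$ divided by $w_j^h$. Then $Z$ is a nondegenerate Gaussian vector with standard normal entries. The next lemma is the classical computation of Helson and Szeg\H{o}~\cite{HS}.

\begin{lemma}\label{lem:fbm}
The correlation of $Z$ across every cut is at most $r=\sin(\pi a/2)$.
\end{lemma}

\begin{proof}
Put $b=1-2h=\mp a$ and $\beta=\pi b/2$. For real step functions $g,g'$ of compact support, the covariance of $\int g\,dB$ and $\int g'\,dB$ is a fixed positive multiple of $\int F(\xi)|\xi|^bd\xi$. Here $F=\hat g\,\overline{\widehat{g'}}$ and $\hat g(\xi)=\int g(x)e^{-i\xi x}dx$.

After a translation, we may assume that $g$ is supported in $(-\infty,0]$ and $g'$ in $[0,\infty)$. Then $F$ extends analytically to the upper half-plane, where it is $O(\min(1,|\xi|^{-2}))$. Since $|b|<1$, Cauchy's theorem gives $\int F(\xi)(-i\xi)^bd\xi=0$. On the real line $(-i\xi)^b=|\xi|^be^{-i\beta\,\sgn\xi}$. Therefore
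\[
\int F(\xi)|\xi|^bd\xi=\int F(\xi)|\xi|^b\big(1-e^{-i\beta\,\sgn\xi}\cos\beta\big)d\xi .
\]
The last factor has modulus $|\sin\beta|=r$. Cauchy--Schwarz completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}(b)]
For the first claim take $h=(1+a)/2$. Let $y_j=\ell_j+\log k$ and $Y=\|y\|_{1/(1-a)}$, so that $Y\le J(\mu)$. Choose $w_j=(y_j/Y)^{1/(1-a)}$. The derivative of $\Cov[B(x),B(1)]$ is $h(x^a+(1-x)^a)\ge1/2$. Hence
\[
\Cov[Z_j,B(1)]\ge\tfrac12w_j^{(1-a)/2}=\tfrac12\sqrt{y_j/Y}.
\]
Apply (G6) with a shift of length $4\sqrt Y$ in the direction of $B(1)$. The $j$th threshold moves to at least $t_j+2\sqrt{y_j}\ge\sqrt{2\log k}$. By the union bound, the shifted event has probability at least $1/2$. So
\[
\P[Z_j\le t_j\text{ for all }j]\ge\tfrac14e^{-16J(\mu)}.
\]

For the second claim take $h=(1-a)/2$, $Y=\|\ell\|_{1/(1+a)}$ and $w_j=(\ell_j/Y)^{1/(1+a)}$. If $Z_j\le t_j$ for all $j$, then
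\[
B(1)=\sum_jw_j^hZ_j\le-\sqrt{2\kappa'}\sum_jw_j^{(1-a)/2}\sqrt{\ell_j}=-\sqrt{2\kappa'Y}.
\]
This event has probability at most $\frac12e^{-\kappa'Y}$. In both cases, Lemma~\ref{lem:fbm} and discretization give the required finite space.
\end{proof}

\subsection{Where threshold functions fail}
\begin{proof}[Proof of Proposition~\ref{prop:counter}(a)]
Define $\P_\delta$ on $\{1,2,3\}^3$ as follows. With probability $1-\delta$ the letters form a uniform permutation, and otherwise they are independent and uniform. For $\delta>0$ the support is full, so $\rho(\P_\delta)<1$. For mean zero functions $g,g'$ and $j\ne l$,
\[
\E[g(\omega_j)g'(\omega_l)]=-\tfrac{1-\delta}2\langle g,g'\rangle.
\]
So the Gram matrix of any unit vectors $v_j\in E_j^d$ has the form $R=I-\frac{1-\delta}2(R_0-I)$ with $R_0\succeq0$. In particular $R\preceq\frac32I$.

Let $Z$ be a centered Gaussian vector whose covariance $R\preceq\frac32I$ has unit diagonal. Then $\Var[Z_1+Z_2+Z_3]\le9/2$. Equality forces all row sums of $R$ to be $3/2$. The off-diagonal entries are then $1/4$, and $\det R>0$. By compactness there is an absolute $\eta>0$ such that either this variance is at most $9/2-\eta$, or $\det R\ge\eta$.

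In the first case $\P[\max_jZ_j\le-t]\le\exp(-9t^2/(9-2\eta))$. In the second case the density of $Z$ is $O(e^{-|z|^2/3})$, so this probability is $O(t^{-3}e^{-t^2})$. Taking $\mu=\bar\Phi(t)$, we see that $\Tmax_{\P_\delta}(\mu)=o(\mu^2)$ as $\mu\to0$, uniformly in $\delta$.

Now use the same unit function $g$ on all three letters. The corresponding Gaussians $Z_j$ have pairwise correlation $-(1-\delta)/2$. Consider the events $|Z_j|<u$, with $u$ chosen so that each has probability $\mu$. For $\delta=0$ we have $Z_3=-Z_1-Z_2$. So all three events hold whenever $|Z_1|,|Z_2|<u/2$, which has probability $\Omega(\mu^2)$. Choose first $\mu$ and then $\delta>0$ small enough, and apply Lemma~\ref{lem:clt}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}(b)]
We start with threshold functions. If $\rho(\P)^2\le3/4$, then by~(\ref{eq:nondeg}) the Gram matrix of unit vectors $v_j\in E_j^d$ satisfies $R\succeq I/(4k)$. Also $\det R\le1$. So the corresponding Gaussian density is at least $(2\pi)^{-k/2}e^{-2k|z|^2}$. Since all $t_j\ge0$, integrating over the negative orthant gives $\Tmin_\P(\mu)\ge(16k)^{-k/2}$.

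Now let $k=2m^2$. Take independent standard normals $\xi_b,W_{b,i},W'_b,Y_{l,b}$, where $b,i\le m$ and $l\le m^2$. Let $\bar W_b$ be the average of $W_{b,1},\ldots,W_{b,m}$. The $k$ blocks are
\[
X_{b,i}=\xi_b+W_{b,i}-\bar W_b+W'_b/m\in\R,\qquad X'_l=(\xi_b+Y_{l,b})_{b\le m}\in\R^m .
\]
Let $\mathbf J$ be the $m\times m$ matrix of ones. The vector $(X_{b,i}-\xi_b)_i$ has covariance $I-\mathbf J/m+\mathbf J/m^2$. The inverse is $I+(1-1/m)\mathbf J$, whose diagonal entries are less than $2$. So given all the other blocks, $X_{b,i}$ has variance at least $1/2$. Similarly, $X'_l$ has conditional covariance at least $I$. Every block has covariance at most $2I$, so its squared correlation with the rest is at most $3/4$.

Fix $t>0$ with $\Phi(t/\sqrt2)>\mu$. Then fix $t'$ so large that $q:=\bar\Phi(t'/\sqrt2)\ge8\bar\Phi(t'-t-1)$. Consider the events
\[
A_{b,i}=\{X_{b,i}\le t\},\qquad A'_l=\{\text{at least } qm/2\text{ entries of }X'_l\text{ exceed }t'\}.
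\]
For large $m$ each of them has probability greater than $\mu$.

If all the $A_{b,i}$ hold, then averaging over $i$ gives $\xi_b\le t-W'_b/m$. The probability that at least $qm/8$ of the $W'_b$ are below $-m$ is at most $2^me^{-qm^3/16}$. Outside this event, the $A_{b,i}$ force fewer than $qm/8$ of the $\xi_b$ to exceed $t+1$.

Condition on any $\xi$ with this last property. The events $A'_l$ are then independent, and the expected number of entries of $X'_l$ above $t'$ is at most $qm/4$. By Hoeffding's inequality, each $A'_l$ has conditional probability at most $e^{-q^2m/8}$. Thus all $k$ events hold with probability at most
\[
2^me^{-qm^3/16}+e^{-q^2m^3/8}=\exp(-\Omega(k^{3/2})).
\]
It remains to discretize, apply Lemma~\ref{lem:clt}, and multiply the resulting functions by constants less than $1$ so that their means equal $\mu$.
\end{proof}

\end{document}
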